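# Half-BPS uniqueness and new supersymmetric backgrounds for IKKT holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Killing spinor equations of the one-dimensional maximal supergravity dual to the IKKT model beyond the SO(3)×SO(7)-invariant subsector. Without assuming any symmetry or boundary condition, we prove that a real solution has at most 16 Killing spinors, and that one with 16 is either axion-free or SO(3)×SO(7) invariant. We then construct three explicit families of solutions with 14, 12 and 8 Killing spinors, and give the corresponding mass deformations of the matrix model. In the first two families, supersymmetry fixes a ratio of couplings, to 1/11 and 1/3 respectively. The bulk and the matrix model yield these numbers independently.

## 1 Introduction

The IKKT matrix model [4] is the $p=-1$ member of the family of D$p$-brane holographic dualities. Its lowest BPS multiplet is realized in the bulk by a maximal SO(10) gauged supergravity in one dimension, constructed by Ciceri and Samtleben [2,3]. The half-BPS solutions of this theory describe vacuum expectation values in the matrix model, as well as its polarized deformation [5–7].

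Two families of such solutions are known. The first has vanishing axions [2]. The second is SO(3)×SO(7) invariant and continues the spherical branes of [11] to $p=-1$. It was uplifted to Euclidean IIB supergravity in [1], and has since been obtained in closed form [8,9]. Both families were found within an ansatz. On the matrix side, Martina showed that the polarized model is the only mass deformation with sixteen supercharges and a real bosonic action [10]. We are not aware of a bulk counterpart of that result, or of bulk solutions with fewer supercharges.

The matrix model has the action

$$S_{\rm IKKT}=-{\rm Tr}\Big[\tfrac14[X_a,X_b][X^a,X^b]-\tfrac12\bar\Psi\Gamma^a[X_a,\Psi]\Big],\qquad \Gamma_*\Psi=\Psi ,\tag{1.1}$$

with $\Gamma_*=-i\Gamma_1\cdots\Gamma_{10}$. The 120 bulk axions are dual to the operators

$$\mathcal O^{abc}={\rm Tr}\,X^a[X^b,X^c]-\tfrac18{\rm Tr}\,\bar\Psi\Gamma^{abc}\Psi .\tag{1.2}$$

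We first prove that the two known families exhaust the real half-BPS solutions. The uplift formulae of [1,2] therefore cover all of them. We then construct the following new families.

| Killing spinors | Symmetry | Axions | Spinors transform as the odd part of |
|---|---|---|---|
| 14 | SO(3)×G₂ | one real, one imaginary | G(3) |
| 12 | SO(3)×U(3) | one real, one imaginary | sl(2\|3) |
| 8 | SO(2)²×SO(5) | two real | osp(2\|4) |

Some of our tools are borrowed. Generating symmetries from spinor bilinears is standard [15]. Our variables are suggested by the massive eleven-dimensional supergravity of [14], although we use no result from it. The substitution that linearizes the flow equations extends the one Gibson used in the half-BPS case [8]. Breaking F(4) to G(3) by G₂-invariant fluxes has a precedent for AdS₃ vacua [12], and the last family is a zero-dimensional analogue of $\mathcal N=2^*$ on a sphere [8,13].

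## 2 Killing spinors of maximal supergravity in one dimension

We follow the conventions of [1] and take ${\rm g}>0$. The bosonic fields are the einbein ${\rm e}$, the dilaton $\phi$, the gauge fields $A_{ij}$, the unimodular matrix $T=VV^{\rm T}$ and the axions $a_{ijk}$. The scalar currents are $P_{ab}$ and $p_{abc}$. We set $\mathcal T=V^{\rm T}V$, and $a_{abc}$ denotes the axions dressed with $V^{-1}$.

A prime will denote ${\rm e}^{-1}e^{-10\phi/3}\partial_t$. We define

$$
\begin{aligned}
&\Theta={\rm g}\,e^{2\phi/3}\,\mathcal T,\qquad \hat a_{abc}=e^{-\phi}a_{abc},\qquad \hat p_{abc}={\rm e}^{-1}e^{-13\phi/3}p_{abc},\\
&K={\rm e}^{-1}e^{-10\phi/3}\big(P+\tfrac13\dot\phi\,\mathbb 1\big),\qquad \pi=K-({\rm tr}K)\,\mathbb 1,\\
&U_{a,bc}=\Theta_{ad}\,\hat a_{dbc},\qquad F_{abcd}=3\,\Theta_{ef}\,\hat a_{e[ab}\hat a_{cd]f}.
\end{aligned}\tag{2.1}
$$

The bosonic Lagrangian is

$$\mathcal L={\rm e}^{-1}\big(10\dot\phi^2-P_{ab}P^{ab}-\tfrac1{12}e^{-2\phi}p_{abc}p^{abc}\big)+{\rm g}\mathcal L_{\rm top}-{\rm e}\,e^{20\phi/3}(V_0+V_2+V_4).\tag{2.2}$$

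Here $V_n$ has degree $n$ in the axions, with

$$V_0={\rm tr}\,\Theta^2-\tfrac12({\rm tr}\,\Theta)^2,\qquad V_4=\tfrac1{48}F_{abcd}F^{abcd}.$$

At fixed $T_{ij}$ and $a_{ijk}$, the term $e^{20\phi/3}V_n$ scales as $e^{(8-n)\phi}$. The term $\mathcal L_{\rm top}$ is linear in $p_{abc}$, independent of $\phi$, and purely imaginary for real fields.

The 32 complex spinors split as $S_+\oplus S_-$ under $\Gamma_*$, and the $\Gamma_a$ are Hermitian. For commuting spinors, $\bar\epsilon_1\epsilon_2$ is a nondegenerate symmetric form pairing $S_+$ with $S_-$. We have ${\rm Sym}^2S_+={\bf 10}\oplus{\bf 126}$ and $\Lambda^2S_+={\bf 120}$. We write $F\cdot\Gamma=F^{abcd}\Gamma_{abcd}$, and likewise for other tensors.

After multiplication by ${\rm g}\,e^{-10\phi/3}$, the Yukawa tensors $b,\ b^{ab},\ b^{abc},\ b^{a,bc},\ b^{abcd}$ of [1] become, in order,

$${\rm tr}\,\Theta,\quad \Theta^{ab}-\tfrac1{10}\delta^{ab}{\rm tr}\,\Theta,\quad U^{[a,bc]},\quad \tfrac32\big(U^{a,bc}-U^{[a,bc]}\big),\quad \tfrac13F^{abcd}.$$

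Inserting these into the fermion variations of [1] gives $2e^{-10\phi/3}(\delta\chi_a-3\Gamma_a\Gamma_*\delta\lambda)=\mathcal R_a\epsilon$, where

$$
\begin{aligned}
\mathcal R_a={}&\pi_{ab}\Gamma^b+\tfrac14\hat p_{abc}\Gamma^{bc}\\
&+\Big[-\Theta_{ab}\Gamma^b-\tfrac12{\rm tr}\,\Theta\,\Gamma_a+\tfrac12U_{a,bc}\Gamma^{bc}+\tfrac14\Gamma_{abcd}U^{b,cd}-\tfrac1{48}\Gamma_{abcde}F^{bcde}\Big]\Gamma_* .
\end{aligned}\tag{2.3}
$$

Since $\Gamma^a\chi_a=0$, the equations $\delta\lambda=\delta\chi_a=0$ are equivalent to $\mathcal R_a\epsilon=0$. The gravitino equation is

$$\epsilon'+\tfrac1{24}\,\hat p\cdot\Gamma\,\epsilon+\big(-\tfrac14{\rm tr}\,\Theta+\tfrac18U\cdot\Gamma-\tfrac1{96}F\cdot\Gamma\big)\Gamma_*\epsilon=0,\tag{2.4}$$

where the derivative includes the composite connection.

We use two results of [3]. The first is that the action is supersymmetric to quadratic order in the fermions. The second is that two supersymmetries close on the bosons into a diffeomorphism and a gauge transformation. Their parameters are read off from the gravitino terms in $\delta{\rm e}$ and $\delta A_{ij}$:

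$$\xi\propto{\rm e}^{-1}\bar\epsilon_1\epsilon_2,\qquad 
\Lambda_{ij}\propto e^{4\phi}V_i{}^aV_j{}^b\big(\bar\epsilon_1\Gamma_{ab}\Gamma_*\epsilon_2+\hat a_{abc}\,\bar\epsilon_1\Gamma^c\Gamma_*\epsilon_2\big).\tag{2.5}$$

If $\epsilon_1$ and $\epsilon_2$ are Killing spinors, the transformation $(\xi,\Lambda)$ leaves the solution invariant. In the gauge ${\rm e}=1$, $A_{ij}=0$, both parameters are then constant.

**Lemma.** *Let $\mathcal K$ be the common kernel of the $\mathcal R_a$ at one time $t_0$.*

*(a) On a solution, every element of $\mathcal K$ extends to a unique Killing spinor.*

*(b) Initial data that obey the Gauss constraints and have $\mathcal K\neq0$ also obey the einbein constraint, and so define a solution.*

*Proof.* (a) Extend $\epsilon$ by the linear equation (2.4). Supersymmetry maps a bosonic solution to a solution of the linearized fermion equations. Since $\delta\psi=0$, these form a homogeneous first-order system for $(\delta\lambda,\delta\chi_a)$. This pair vanishes at $t_0$, and hence everywhere.

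(b) Collect the terms linear in $\psi$ in the supersymmetry variation of the action. Among the bosons, only $\delta{\rm e}$ and $\delta A_{ij}$ contain $\psi$, and $\psi$ appears in the action without derivatives. The resulting algebraic identity expresses $(\partial\mathcal L/\partial{\rm e})\,\epsilon$ linearly in terms of the Gauss constraints, $\delta\lambda$ and $\delta\chi_a$. All of these vanish by assumption. ∎

We will often take $\Theta$ and $K$ diagonal, with axions $\hat a_\alpha=y_\alpha$ and $\hat p_\alpha=p_\alpha$ supported on index triples $\alpha$ that pairwise share at most one index. Set $\vartheta_\alpha=\sum_{a\in\alpha}\Theta_a$. With no sum over $a$, equation (2.3) becomes

$$
\begin{aligned}
\Gamma_a\mathcal R_a=\pi_a+\tfrac12\sum_{\alpha\ni a}p_\alpha\Gamma_\alpha+\Big[&-\Theta_a-\tfrac12{\rm tr}\,\Theta+\Theta_a\sum_{\alpha\ni a}y_\alpha\Gamma_\alpha+\tfrac12\sum_{\alpha\not\ni a}\vartheta_\alpha y_\alpha\Gamma_\alpha\\
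&-\tfrac12\sum_{\alpha<\beta}\Theta_{\alpha\cap\beta}\,y_\alpha y_\beta\,\Gamma_\alpha\Gamma_\beta\Big]\Gamma_* .
\end{aligned}\tag{2.6}
$$

The last sum runs over intersecting pairs in which $a$ belongs to both triples or to neither. The definitions (2.1) give

$$K_a=\pi_a-\tfrac19{\rm tr}\,\pi,\qquad \Theta_a'=2K_a\Theta_a,\qquad y_\alpha'=p_\alpha-y_\alpha\sum_{a\in\alpha}K_a .\tag{2.7}$$

Let $\gamma=\Gamma_{123}$. In every case below, (2.6) reduces on the span of $\epsilon_+\in S_+$ and $\gamma\epsilon_+$ to the form

$$\pi_a+q\gamma+(-v+w\gamma)\Gamma_*,\qquad\text{with determinant}\quad \pi_a^2+q^2-v^2-w^2 .\tag{2.8}$$

Write $s=\sin\omega$ and $c=\cos\omega$. The operator (2.8) annihilates $\epsilon=e^{\omega\gamma/2}\epsilon_+$ exactly when

$$\pi_a=vc-ws,\qquad q=-vs-wc .\tag{2.9}$$

## 3 BPS solutions

### 3.1 All real half-BPS solutions

We call a solution real if all its bosonic fields are real and $T$ is positive definite.

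**Theorem.** *A real solution has at most 16 Killing spinors. If it has 16, then either $a_{ijk}=0$, or it is gauge equivalent to an SO(3)×SO(7)-invariant solution. In the second case it obeys the BPS equations of [1], up to the orientation of $t$.*

*Proof.* Work in the gauge ${\rm e}=1$, $A_{ij}=0$, $V=T^{1/2}$, and assume $\dim\mathcal K\geq16$.

*Step 1: $\mathcal K$ is maximally isotropic.* Suppose that $\xi\neq0$ for some pair of Killing spinors. Then $\dot\phi=0$, and $(\dot T,\dot a)$ is a gauge variation of $(T,a)$. Taking real parts, we may choose its parameter real.

Contracting the Gauss constraints with this parameter gives

$$-2\big(P_{ab}P^{ab}+\tfrac1{12}e^{-2\phi}p_{abc}p^{abc}\big)+{\rm g}\mathcal L_{\rm top}=0 .$$

The real part forces $P=p=0$, so the solution is static. The einbein and dilaton equations become $V_0+V_2+V_4=0$ and $4V_0+3V_2+2V_4=0$. Since $\Theta$ is positive definite, they imply

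$$V_4=V_0<\tfrac12({\rm tr}\,\Theta)^2 .\tag{3.1}$$

On the other hand, $\Gamma^a\mathcal R_a\epsilon=0$ states that every $\eta\in\Gamma_*\mathcal K$ satisfies

$$\big(6\,{\rm tr}\,\Theta-\tfrac94U\cdot\Gamma+\tfrac18F\cdot\Gamma\big)\eta=0 .$$

The matrix $U\cdot\Gamma$ is anti-Hermitian and $F\cdot\Gamma$ is Hermitian. Hence $\eta^\dagger (F\cdot\Gamma)\eta=-48\,{\rm tr}\,\Theta\;\eta^\dagger\eta$.

In a suitable orthonormal basis, the traceless matrix $F\cdot\Gamma$ thus has 16 diagonal entries equal to $-48\,{\rm tr}\,\Theta$. The other 16 entries have the opposite sum, so

$$32\cdot24\,F_{abcd}F^{abcd}={\rm tr}\,(F\cdot\Gamma)^2\geq32\,(48\,{\rm tr}\,\Theta)^2 .$$

This gives $V_4\geq2({\rm tr}\,\Theta)^2$, contradicting (3.1). Therefore $\bar\epsilon_1\epsilon_2$ vanishes on $\mathcal K$. It follows that $\dim\mathcal K=16$ and $\mathcal K^\perp=\mathcal K$.

*Step 2: a large Lie algebra acts on $\mathcal K$.* Let $\mathfrak h\subset\mathfrak{so}(10)$ be the symmetry algebra of the solution. Its elements commute with $T$. Since $\xi=0$, equation (2.5) gives

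$$\bar\epsilon_1\Gamma_{ab}\Gamma_*\epsilon_2+\hat a_{abc}\,\bar\epsilon_1\Gamma^c\Gamma_*\epsilon_2\ \in\ T^{-1}\mathfrak h_{\mathbb C}\qquad\text{for all }\epsilon_1,\epsilon_2\in\mathcal K .\tag{3.2}$$

Let $L$ be the space of $\ell\in\mathfrak{so}(10)$ that are orthogonal to $T^{-1}\mathfrak h$ and satisfy $\ell^{ab}\hat a_{abc}=0$. Then $\dim L\geq35-\dim\mathfrak h$. Positivity of $T$ gives $L\cap\mathfrak h=0$. For $\ell\in L$, equation (3.2) shows that $(\ell\cdot\Gamma)\Gamma_*$ maps $\mathcal K$ into $\mathcal K^\perp=\mathcal K$.

Define two subspaces of the real algebra $\mathfrak{so}(10)$:

$$\mathfrak k=\{\ell:(\ell\cdot\Gamma)\,\mathcal K\subset\mathcal K\}\supset\mathfrak h,\qquad 
\mathfrak p=\{\ell:(\ell\cdot\Gamma)\Gamma_*\mathcal K\subset\mathcal K\}\supset L .$$

They satisfy $[\mathfrak k,\mathfrak k]\subset\mathfrak k$, $[\mathfrak k,\mathfrak p]\subset\mathfrak p$ and $[\mathfrak p,\mathfrak p]\subset\mathfrak k$. Hence $\mathfrak l=\mathfrak k+\mathfrak p$ is a subalgebra of dimension at least 35.

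Apart from $\mathfrak{so}(9)$, the maximal subalgebras of compact $\mathfrak{so}(10)$ have dimension at most 29. The proper subalgebras of $\mathfrak{so}(9)$ have dimension at most 28 [17]. So $\mathfrak l$ is $\mathfrak{so}(10)$ or $\mathfrak{so}(9)$, and in either case it acts irreducibly on $S_\pm$.

*Step 3: the form of $\mathcal K$.* The spaces $\mathcal K\cap S_\pm$ are $\mathfrak l$-invariant. Thus either $\mathcal K=S_\pm$, or $\mathcal K$ is the graph of an invertible map $M:S_+\to S_-$.

If $\mathcal K=S_\pm$, the two-gamma and four-gamma terms of (2.3) vanish separately. This gives $\hat p_{abc}=\mp2U_{a,bc}$ and $U_{[a,bc]}=0$. Hence $U=\hat p=0$, and the axions vanish for all $t$.

Otherwise, isotropy makes $M$ an antisymmetric form on $S_+$, that is, a nonzero complex three-form. The elements of $\mathfrak k$ commute with $M$, and those of $\mathfrak p$ anticommute with it. Since $M$ is invertible, $\mathfrak k\cap\mathfrak p=0$. So $\mathfrak k$ is the fixed subalgebra of an involution of $\mathfrak l$, possibly the trivial one, and it preserves a nonzero three-form.

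The fixed subalgebras are $\mathfrak u(5)$, $\mathfrak{so}(n)\oplus\mathfrak{so}(10-n)$ with $n\le5$, and $\mathfrak{so}(n)\oplus\mathfrak{so}(9-n)$ with $n\le4$ [17]. The first has no invariant three-form. For the others, the invariant forms are products of the volume forms of the orthogonal blocks of $\mathbb R^{10}$. A three-form occurs only for the splittings $3+7$, $3+6+1$ and $2+7+1$. In each case it is a multiple of the volume form of a real three-plane. After a rotation,

$$\mathcal K=(1+\mu\gamma)S_+,\qquad \mu\neq0 .\tag{3.3}$$

*Step 4: the symmetry.* On (3.3), the bilinears in (3.2) are

$$\bar\epsilon_1\Gamma_{ab}\Gamma_*\epsilon_2=-\mu\,\bar\epsilon_{1+}\{\gamma,\Gamma_{ab}\}\epsilon_{2+},\qquad 
\bar\epsilon_1\Gamma_c\Gamma_*\epsilon_2=\bar\epsilon_{1+}(\Gamma_c+\mu^2\gamma\Gamma_c\gamma)\epsilon_{2+}.$$

On the ${\bf126}\subset{\rm Sym}^2S_+$, the second vanishes. The first reduces to the components $123ab$ of the five-form, which span $\mathfrak{so}(7)_{\mathbb C}$. Hence $T\ell\in\mathfrak h_{\mathbb C}$ for every $\ell\in\mathfrak{so}(7)$.

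Antisymmetry of $T\ell$ implies $[T,\ell]=0$. Then $T\ell$ is a multiple of $\ell$, and $\mathfrak{so}(7)\subset\mathfrak h$.

The only remaining axion is $\hat a_{123}=y$. We diagonalize $\Theta$ at $t_0$, with entries $\Theta_I$ for $I=1,2,3$ and $\Theta_7$ on the other seven directions. The off-diagonal $\pi_{IJ}$ vanish, because they multiply matrices $\Gamma_{IJ}$ that are independent of all other terms in $\Gamma_I\mathcal R_I$.

Applying (2.8) to (3.3) and eliminating $\pi_a$ gives $q(1+\mu^2)+2v\mu+w(1-\mu^2)=0$. The directions $a\geq4$, and the differences among $a=1,2,3$, then yield

$$9\mu\Theta_7+\tfrac12\vartheta_{123}\big[2\mu+y(1-\mu^2)\big]=0,\qquad (\Theta_I-\Theta_J)\big[2\mu+y(1-\mu^2)\big]=0 .$$

By the first equation the bracket is nonzero. So the $\Theta_I$ coincide, and then so do the $\pi_I$. The initial data, and hence the solution, are SO(3)×SO(7) invariant.

The variables of [1] are $X=\Theta_I/\Theta_7$ and $Y=Xy$. With $\mu=\tan(\omega/2)$, the first equation reads $\tan\omega=-Y/(X+3)$, and (2.9) becomes the BPS system of [1]. The two roots for $\mu$ give opposite velocities. ∎

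### 3.2 SO(3)×G₂-invariant subsector and 7/16-BPS solutions

The same reasoning applies in this and the next two subsections. Each ansatz is the most general one invariant under its symmetry group, so time evolution preserves it. Any invariant gauge generator acts trivially on the ansatz, so the Gauss constraints hold identically. By the Lemma, initial data that solve (2.9) define a solution of all field equations, along which (2.9) persists. It remains to integrate the resulting first-order system. We take $0<\omega<\pi/2$.

Let $\alpha$ run over the seven oriented triples in $\{4,\dots,10\}$ that make up the G₂ three-form. Write $\Gamma_\alpha=i\sigma_\alpha\gamma\Gamma_*$. The $\sigma_\alpha$ are commuting involutions which also commute with $\gamma$ and $\Gamma_*$. They have eight joint eigenspaces, each of dimension four.

We fix the sign of the three-form so that all $\sigma_\alpha=+1$ on the G₂-singlet eigenspace. The other seven eigenspaces are labelled by an index $b\geq4$, with $\sigma_\alpha=+1$ exactly when $b\in\alpha$.

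The ansatz is

$$\Theta={\rm diag}(\Theta_3\mathbb 1_3,\Theta_7\mathbb 1_7),\qquad \hat a_{123}=y,\qquad y_\alpha=iu,\tag{3.4}$$

with $\hat p_{123}=p_y$ and $p_\alpha=ip_u$. We take $y$ and $u$ real, which makes the reduced Lagrangian real. On the eigenspace $b$, equation (2.6) takes the form (2.8) with the following coefficients.

| direction | $q$ | $v-\frac12{\rm tr}\,\Theta$ | $w$ |
|---|---|---|---|
| $a\le3$ | $\frac12p_y+\frac32\Theta_7u$ | $\Theta_3-\frac32\Theta_7u^2$ | $\Theta_3y$ |
| $a=b$ | $3\Theta_7u$ | $\Theta_7+\frac92\Theta_7u^2$ | $\frac32\Theta_3y-\frac32p_u$ |
| other $a$ | $\Theta_7u$ | $\Theta_7-\frac32\Theta_7u^2$ | $\frac32\Theta_3y+\frac12p_u$ |

The last two rows share the same $\pi_7$. For $u\neq0$, their difference fixes $u$ and $p_u$. The $q$-equation of the last row then gives a constraint:

$$u=-\tfrac13s,\qquad p_u=\Theta_7uc,\qquad \Theta_3(s+yc)=-\tfrac83\Theta_7s .\tag{3.5}$$

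The remaining equations determine the velocities,

$$
\begin{aligned}
K_7&=-\tfrac12\Theta_3c-\tfrac1{18}\Theta_7c\,(3-s^2),\\
K_3&=\tfrac12\Theta_3(c+ys)-\tfrac1{18}\Theta_7c\,(21+2s^2),\\
p_y&=-s\big[3\Theta_3+\tfrac13\Theta_7(2-s^2)\big].
\end{aligned}\tag{3.6}
$$

Differentiating $u=-s/3$ with the help of (2.7) gives

$$\omega'=s\big[\tfrac32\Theta_3+\tfrac16\Theta_7(9-s^2)\big].\tag{3.7}$$

These conditions do not depend on $b$, so each of the seven eigenspaces supplies two Killing spinors. On the singlet eigenspace, the operator for $a\geq4$ is that of the second row with $q$ replaced by $-9\Theta_7u$. Its determinant is $72\,\Theta_7^2u^2\neq0$. There are therefore exactly 14 Killing spinors.

To integrate the flow, define

$$\rho=\frac1{\Theta_7s},\qquad R^2=\frac{\rho^2}{\Theta_7},\qquad z^2=\frac{\rho^2c^2}{\Theta_3},\qquad \tau'=-2\rho^2c .\tag{3.8}$$

Equations (3.5)–(3.7) give $(\ln R^2)'=-2\Theta_7c$ and $(\ln z^2)'=-2\Theta_3/c$. Hence $R^2=\tau+c_7$ and $z^2=\tau+c_3$, with constants $c_3$ and $c_7$. Equation (3.7) becomes linear:

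$$\frac{d\cot^2\omega}{d\tau}=\frac32\Big(\frac1{z^2}+\frac1{R^2}\Big)\cot^2\omega+\frac4{3R^2}.\tag{3.9}$$

Introduce the function

$$f=C\,zR^3-\frac{3R+z}{(R+z)^3}.\tag{3.10}$$

Its second term has $\tau$-derivative $4/\big(z(R+z)^3\big)$. It follows that (3.10) is the general solution of

$$z^2\frac{df}{d\tau}=\frac f2+\frac{3(1+z^2f)}{2R^2}.\tag{3.11}$$

Comparing (3.9) with (3.11), the solution is

$$
\boxed{\begin{aligned}
&\cot^2\omega=\tfrac89z^2f,\qquad \rho^3=\frac{R^2}{s},\qquad \Theta_7=\frac{\rho^2}{R^2},\qquad \Theta_3=\frac{\rho^2c^2}{z^2},\\
&y=-\Big(1+\frac{8\Theta_7}{3\Theta_3}\Big)\tan\omega,\qquad u=-\frac s3 .
\end{aligned}}\tag{3.12}
$$

For $C>0$ it is well defined at all sufficiently large $\tau$. Here and below, the original fields are recovered from

$$
\begin{aligned}
&e^{20\phi/3}=\frac{\det\Theta}{{\rm g}^{10}},\qquad T=\frac{\Theta}{(\det\Theta)^{1/10}},\\
&a_{ijk}=\hat a_{ijk}\sqrt{\frac{\Theta_i\Theta_j\Theta_k}{{\rm g}^3}},\qquad {\rm e}\,dt=-\frac{e^{-10\phi/3}\,d\tau}{2\rho^2c}.
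\end{aligned}\tag{3.13}
$$

As a check independent of the Lemma, consider the field equation for $a_{123}$. With $\varepsilon_{1\dots10}=1$, it reads

$$p_y'+7K_7p_y+21\,\Theta_7u^2p_u=-3\Theta_3^2\,y ,$$

where the third term comes from $\mathcal L_{\rm top}$. Equations (3.5)–(3.7) satisfy it identically.

### 3.3 SO(3)×U(3)-invariant subsector and 3/8-BPS solutions

We now keep $y_\alpha=iu$ only on the three triples that contain the index 10, and set

$$\Theta={\rm diag}(\Theta_3\mathbb 1_3,\Theta_6\mathbb 1_6,\Theta_1).$$

On each of the six eigenspaces $b=4,\dots,9$, one of the three $\sigma_\alpha$ is $+1$ and the other two are $-1$. Equation (2.6) gives the following coefficients.

| direction | $q$ | $v-\frac12{\rm tr}\,\Theta$ | $w$ |
|---|---|---|---|
| $a\le3$ | $\frac12p_y+\frac12(\Theta_1+2\Theta_6)u$ | $\Theta_3-\frac12\Theta_1u^2$ | $\Theta_3y$ |
| $a=10$ | $\Theta_1u$ | $\Theta_1-\frac12\Theta_1u^2$ | $\frac32\Theta_3y+\frac12p_u$ |
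| other $a\in\alpha$, $\sigma_\alpha=+1$ | $(\Theta_1+\Theta_6)u$ | $\Theta_6+\frac12\Theta_1u^2$ | $\frac32\Theta_3y-\frac12p_u$ |
| other $a\in\alpha$, $\sigma_\alpha=-1$ | $\Theta_6u$ | $\Theta_6-\frac12\Theta_1u^2$ | $\frac32\Theta_3y+\frac12p_u$ |

For $u\neq0$, the last two rows imply

$$u=-s,\qquad p_u=\Theta_1uc,\qquad \Theta_3(s+yc)=-2\Theta_6s .\tag{3.14}$$

The $q$-equation of the second row then holds automatically. The other equations, together with (2.7), give

$$
\begin{aligned}
&K_6=-\tfrac12\Theta_3c-\tfrac16\Theta_1c^3,\qquad K_1=K_6+(\Theta_1-\Theta_6)c,\\
&K_3=\tfrac12\Theta_3(c+ys)-\Theta_6c+\tfrac16\Theta_1c\,(2c^2-3),\\
&p_y=s\,(\Theta_1s^2-3\Theta_3),\qquad \omega'=s\big[\tfrac32\Theta_3+\Theta_6+\tfrac12\Theta_1c^2\big].
\end{aligned}\tag{3.15}
$$

On the two remaining eigenspaces, all three $\sigma_\alpha$ equal $+1$. There the operator for $a=4,\dots,9$ is that of the third row with $q=-(\Theta_1+3\Theta_6)u$. Its determinant is $4\Theta_6(\Theta_1+2\Theta_6)u^2\neq0$. There are therefore exactly 12 Killing spinors.

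Set $\rho=1/(\Theta_6s)$ and $R_n^2=\rho^2/\Theta_n$ for $n=1,6$, and define $z$ and $\tau$ as in (3.8). Then (3.15) gives $(\ln R_n^2)'=-2\Theta_nc$ and $(\ln z^2)'=-2\Theta_3/c$. Hence $R_n^2=\tau+c_n$ and $z^2=\tau+c_3$, while

$$\frac{d\cot^2\omega}{d\tau}=\Big(\frac3{2z^2}+\frac1{R_6^2}+\frac1{2R_1^2}\Big)\cot^2\omega+\frac1{R_6^2}.$$

The solution is

$$
\boxed{\begin{aligned}
&\cot^2\omega=z^3R_6^2R_1\Big(C-\int_\tau^\infty\frac{d\tilde\tau}{z^3R_6^4R_1}\Big),\qquad \rho^3=\frac{R_6^2}{s},\\
&\Theta_n=\frac{\rho^2}{R_n^2},\qquad \Theta_3=\frac{\rho^2c^2}{z^2},\qquad y=-\Big(1+\frac{2\Theta_6}{\Theta_3}\Big)\tan\omega,\qquad u=-s .
\end{aligned}}\tag{3.16}
$$

We again take $C>0$ and $\tau$ large. The integral is elementary, since the integrand is rational in $\tau$ and $\sqrt{(\tau+c_1)(\tau+c_3)}$.

### 3.4 SO(2)²×SO(5)-invariant subsector and 1/4-BPS solutions

Finally, we take the real ansatz

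$$\Theta={\rm diag}(\Theta_0,\Theta_+\mathbb 1_2,\Theta_-\mathbb 1_2,\Theta_5\mathbb 1_5),\qquad \hat a_{123}=y_+,\qquad \hat a_{145}=y_- .$$

Set $B=\frac12\Theta_0(y_++y_-)+\Theta_+y_++\Theta_-y_-$. On the sixteen-dimensional space where $\Gamma_{145}=\gamma$, the coefficients are as follows.

| block | $q$ | $v-\frac12{\rm tr}\,\Theta$ | $w$ |
|---|---|---|---|
| $0$ | $\frac12(p_++p_-)$ | $\Theta_0-\frac12\Theta_0y_+y_-$ | $\Theta_0(y_++y_-)$ |
| $\pm$ | $\frac12p_\pm$ | $\Theta_\pm$ | $B-\frac12\Theta_0y_\pm$ |
| $5$ | $0$ | $\Theta_5-\frac12\Theta_0y_+y_-$ | $B$ |

The relations $q_5=0$ and $q_0=q_++q_-$ are equivalent to

$$
\begin{aligned}
&2\Theta_5s+\sum_\pm\Theta_\pm(s+y_\pm c)=0,\\
&\big[3\Theta_5+\Theta_0(1-y_+y_-)\big]s+\Theta_0(y_++y_-)c=0 .
\end{aligned}\tag{3.17}
$$

They guarantee eight Killing spinors. The space with $\Gamma_{145}=-\gamma$ consists of eight identical blocks (2.8), so it contributes either no Killing spinor or at least eight. For $y_+y_-\neq0$ the Theorem excludes the second option, and the number is exactly 8.

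Let $N=\frac c6({\rm tr}\,\Theta+\Theta_0y_+y_-)$. Equations (2.4), (2.9) and (3.17) give

$$
\begin{aligned}
&\omega'=s\,(3N/c-2\Theta_5),\qquad K_5=\Theta_5c-N,\qquad K_0=(\Theta_0-s\omega')/c-N,\\
&K_\pm=\Theta_\pm c+\tfrac12\Theta_0y_\pm(s+y_\mp c)-N,\\
&p_\pm=2(\Theta_5-\Theta_\pm)s+\Theta_0y_\pm(c-y_\mp s).
\end{aligned}\tag{3.18}
$$

Define $\rho,R,z,\tau$ by (3.8), with $(\Theta_7,\Theta_3)$ replaced by $(\Theta_5,\Theta_0)$. Then $(\ln\rho)'=-N$, and again $R^2-\tau$ and $z^2-\tau$ are constant.

Inserting (3.18) into (2.7) shows that $k_\pm=\rho\,\Theta_\pm(s+y_\pm c)$ are also constant. The first equation in (3.17) says $k_++k_-=-2$. We write $k_\pm=-1\mp2\nu$ and assume $\nu^2\neq\frac14$.

Set $\zeta_\pm=y_\pm\cot\omega$ and $\Sigma=\zeta_++\zeta_-$, so that $1+\zeta_\pm=k_\pm\Theta_5/\Theta_\pm$. The second equation in (3.17) becomes

$$s^2(1+\zeta_+)(1+\zeta_-)=1+\Sigma+3z^2/R^2 .\tag{3.19}$$

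Using (3.19) in $[\ln(1+\zeta_\pm)]'=2(K_5-K_\pm)$, we find

$$\frac{d\zeta_\pm}{d\tau}=\frac{k_\pm-1+\frac12\zeta_\pm}{R^2}+\frac{(1+\Sigma)\,\zeta_\pm}{2z^2}.\tag{3.20}$$

The sum of these two equations is a Riccati equation for $\Sigma$, independent of $\nu$. The substitution $1+\Sigma+3z^2/R^2=-3/(R^2f)$ turns it into (3.11). The combinations $\zeta_\pm-\frac12(1\pm\nu)\Sigma$ then obey a homogeneous linear equation, which is solved by $zR/f$. With $f$ from (3.10) and a further constant $D$, we obtain

$$
\boxed{\begin{aligned}
&\Sigma=-1-\frac{3(1+z^2f)}{R^2f},\qquad \zeta_\pm=\frac{1\pm\nu}2\,\Sigma\pm D\,\frac{zR}{f},\\
&s^2=\frac{-3}{R^2f\,(1+\zeta_+)(1+\zeta_-)},\qquad \rho^3=\frac{R^2}s,\qquad y_\pm=\zeta_\pm\tan\omega,\\
&\Theta_5=\frac{\rho^2}{R^2},\qquad \Theta_0=\frac{\rho^2c^2}{z^2},\qquad \Theta_\pm=\frac{k_\pm\Theta_5}{1+\zeta_\pm}.
\end{aligned}}\tag{3.21}
$$

At large $\tau$ we have $\Sigma\to-4$ and $1+\zeta_\pm\to k_\pm$. If $C(4\nu^2-1)>0$, the solution is therefore real in this region, with $\Theta$ positive definite. For $\nu=1$ and $D=0$, it reduces to the half-BPS solution of [1,8,9], with $\cot^2\omega=z^2f$.

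## 4 Dual matrix models

All three families approach the D(−1) background as $\tau\to\infty$, with $T\to\mathbb 1$ and $e^\phi\propto\tau$. The axions $\hat a_{abc}$ fall off as $\tau^{-3/2}$. This is also the fall-off of the polarized solution, where it corresponds to a source for $\mathcal O^{abc}$ [9]. From (3.12), (3.16) and (3.21), the leading coefficients have the ratios

$$\frac uy\to\frac1{11}\quad({\rm G}_2),\qquad \frac uy\to\frac13\quad({\rm U}(3)),\qquad \frac{y_-}{y_+}\to\frac{1-\nu}{1+\nu}.\tag{4.1}$$

We now derive the first two numbers directly in the matrix model. For a three-form $m$, set $\mathfrak m=\frac16m\cdot\Gamma$, and consider

$$
\begin{aligned}
&S=S_{\rm IKKT}-\tfrac23m_{abc}\mathcal O^{abc}+\tfrac14M_{ab}{\rm Tr}\,X^aX^b,\\
&\delta X^a=\bar\epsilon\,\Gamma^a\Psi,\qquad \delta\Psi=\tfrac12[X_a,X_b]\Gamma^{ab}\epsilon+X^a\big(\mathfrak m\Gamma_a+\tfrac12\Gamma_a\mathfrak m\big)\epsilon ,
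\end{aligned}\tag{4.2}
$$

with $\epsilon\in S_+$. The terms in $\delta S$ linear in $m$ cancel because of the identity

$$2m_{abc}\Gamma^a+\tfrac12\{\mathfrak m,\Gamma_{bc}\}+\Gamma_{[b}\,\mathfrak m\,\Gamma_{c]}=0 .$$

By linearity, it suffices to check this for $\mathfrak m=\gamma$, where it is immediate. The remaining terms cancel exactly when

$$\mathfrak m\,(2\mathfrak m\Gamma_a+\Gamma_a\mathfrak m)\,\epsilon=M_{ab}\Gamma^b\epsilon .\tag{4.3}$$

This is Bonelli's mass/flux constraint [5], see also [10]. The polarized model solves it for all $\epsilon$. We solve it on subspaces of $S_+$.

For the first two families, take

$$\mathfrak m=m_0\Big(\gamma+i\kappa\sum_\alpha\Gamma_\alpha\Big)=m_0\,\gamma\,(1-\kappa\sigma\Gamma_*),\qquad \sigma=\sum_\alpha\sigma_\alpha,$$

where the sums run over the seven or the three triples. The relevant spinors have $\sigma\epsilon=-\epsilon$, and there are 14 or 12 of them in $S_+$. Let $\sigma_a$ be the eigenvalue of $\sigma$ on $\Gamma_a\epsilon$. Then (4.3) holds for diagonal $M$ with

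$$M_a=-m_0^2(1+\kappa)(3-\kappa)\quad(a\le3),\qquad M_a=-m_0^2(1-\kappa\sigma_a)(1-\kappa+2\kappa\sigma_a)\quad(a\ge4).$$

A single matrix $M$ must work for all these spinors.

For G₂, $\sigma_a$ takes the values $7$ and $-1$, depending on the spinor. We therefore need

$$(1-7\kappa)(1+13\kappa)=(1+\kappa)(1-3\kappa),$$

whose nonzero root is $\kappa=\frac1{11}$.

For U(3), $\sigma_a$ takes the values $3$ and $-1$. We need

$$(1-3\kappa)(1+5\kappa)=(1+\kappa)(1-3\kappa),$$

whose nonzero root is $\kappa=\frac13$.

Both values agree with (4.1). Write $m_0=-i\Omega/4$, which is the normalization of the polarized model in [9]. With $I=1,2,3$ and $A=4,\dots,10$, the bosonic mass terms of the two models are

$$\frac{3\Omega^2}{242}\,{\rm Tr}\,(4X_IX_I+X_AX_A)\quad\text{(14 supercharges)},\qquad \frac{\Omega^2}{18}\,{\rm Tr}\,X_IX_I\quad\text{(12 supercharges)}.\tag{4.4}$$

For the third family, take $\mathfrak m=m_+\Gamma_{123}+m_-\Gamma_{145}$. The eight spinors in $S_+$ with $\Gamma_{145}\epsilon=\gamma\epsilon$ solve (4.3) for any $m_\pm$. In the blocks of section 3.4, the masses are

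$$M_0=3M_5=-3(m_++m_-)^2,\qquad M_\pm=-(m_\pm-m_\mp)(3m_\pm-m_\mp).$$

This is the zero-dimensional version of the hypermultiplet mass deformation on spheres [16]. Its free ratio $m_-/m_+$ corresponds to the free parameter $\nu$ in (4.1).

## 5 Conclusions

We have shown that the axion-free solutions of [2] and the SO(3)×SO(7)-invariant solutions of [1] are the only real half-BPS solutions of the one-dimensional maximal supergravity, and that no real solution preserves more supersymmetry. With fewer supercharges there are further solutions. We have given three families in (3.12), (3.16) and (3.21), preserving 14, 12 and 8 supersymmetries. Each has a matrix model counterpart. The agreement of the ratios 1/11 and 1/3 tests the non-linear axion couplings of the bulk theory, and does not depend on the normalization of the operators.

Several questions remain open. The classification uses reality of the fields, so it does not cover complex half-BPS solutions, such as those with null three-forms. We have not uplifted the new families to ten dimensions or studied their regularity in the interior, where the half-BPS uplift already fails to be regular [8]. Finally, our holographic comparison concerns symmetries and sources. Extending it to free energies would require holographic renormalization and a localization computation for the models (4.2).
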